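\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Partition Identities for\\[2pt]
Ramanujan's Third Order Mock Theta Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.}
We give a short proof of the partition identities of Chen, Ji and Liu for the mock theta functions $\phi(-q)$ and $\psi(-q)$, including the parameter that counts the parts. The identity for $\phi$ comes from a difference equation proved by one telescoping sum, and the identity for $\psi$ follows by shifting the parameter. A second telescoping sum gives Fine's identity for $f(q)$. The proofs use no involution and no summation or transformation formula. The identities of Ramanujan and Andrews and a theorem of Bessenrodt and Pak follow.

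\section{Introduction}

Among the third order mock theta functions in Ramanujan's last letter to Hardy are
\[
f(q)=\sum_{n=0}^\infty \frac{q^{n^2}}{(-q;q)_n^2},\qquad
\phi(q)=\sum_{n=0}^\infty \frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q)=\sum_{n=1}^\infty \frac{q^{n^2}}{(q;q^2)_n}.
\]
Throughout, $0<|q|<1$ and $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ for $0\le n\le\infty$. Ramanujan's relations
\begin{equation}\label{ram}
\phi(-q)-2\psi(-q)=f(q),\qquad
\phi(-q)+2\psi(-q)=\frac{(q;q)_\infty}{(-q;q)_\infty^2}
\end{equation}
were proved by Watson \cite{Watson}, and again by Fine \cite[p.~60]{Fine}. Andrews \cite{Andrews-1966} extended them to the functions
\begin{gather*}
f(\alpha;q)=\sum_{n=0}^\infty \frac{q^{n^2-n}\alpha^n}{(-q;q)_n(-\alpha;q)_n},\\
\phi(\alpha;q)=\sum_{n=0}^\infty \frac{q^{n^2}}{(-\alpha q;q^2)_n},\qquad
\psi(\alpha;q)=\sum_{n=1}^\infty \frac{q^{n^2}}{(\alpha;q^2)_n},
\end{gather*}
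whose values at $\alpha=q$ are $f(q)$, $\phi(q)$ and $\psi(q)$.

Chen, Ji and Liu \cite{CJL} explained these relations by expressing all three functions through one family of partitions. Write $P_{do}$ for the set of nonempty partitions whose parts are distinct and whose smallest part is odd. If $l(\nu)$ is the number of parts of $\nu$ and $|\nu|$ is their sum, put
\[
D(\alpha)=\sum_{\nu\in P_{do}}\alpha^{l(\nu)}q^{|\nu|},\qquad
S=\sum_{k=1}^\infty(-1)^kq^{k^2}.
\]
The first identity is due to Fine for $\alpha=1$; the general case is \cite[Theorem 5.2]{CJL}.

\begin{thm}[Fine; Chen, Ji and Liu]\label{thm-f}
For every complex $\alpha$,
\begin{equation}\label{id-f}
(-\alpha q;q)_\infty\, f(\alpha q;q)=1+2D(\alpha).
\end{equation}
\end{thm}

The next two identities are the main results of \cite{CJL}. They are Theorems 5.3 and 5.4 of that paper, and their cases $\alpha=1$ are its Theorems 1.2 and 1.3.

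\begin{thm}[Chen, Ji and Liu]\label{thm-phi}
For every complex $\alpha$,
\begin{equation}\label{id-phi}
(-\alpha q;q)_\infty\,\phi(-\alpha q;-q)=1+D(\alpha)+S.
\end{equation}
\end{thm}

\begin{thm}[Chen, Ji and Liu]\label{thm-psi}
For every complex $\alpha$,
\begin{equation}\label{id-psi}
(-\alpha;q)_\infty\,\psi(-\alpha q;-q)=-D(\alpha)+S.
\end{equation}
\end{thm}

On each left side, the denominators involving $\alpha$ are understood to be cancelled against the infinite product, so no value of $\alpha$ is excluded.

The left side of \eqref{id-psi} vanishes at $\alpha=-1$. Hence $D(-1)=S$, which is a theorem of Bessenrodt and Pak \cite{BP}. Substituting this into \eqref{id-phi} and \eqref{id-psi} at $\alpha=1$, we recover \cite[Theorems 1.5 and 1.6]{CJL}:
\begin{equation}\label{parity}
\begin{split}
(-q;q)_\infty\,\phi(-q)&=1+2\sum_{n\ge1}p^e_{do}(n)q^n,\\
(-q;q)_\infty\,\psi(-q)&=-\sum_{n\ge1}p^o_{do}(n)q^n.
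\end{split}
\end{equation}
Here $p^e_{do}(n)$ and $p^o_{do}(n)$ count the partitions of $n$ in $P_{do}$ with an even and an odd number of parts, respectively.

The proofs in \cite{CJL} interpret each mock theta function as a signed count of partitions and then apply an involution on pairs of partitions. The involution for $\phi$ has two stages, and a separate one for $\psi$ has three. Chen, Ji and Liu asked for a $q$-series proof of these two identities. X.-C. Liu \cite[Theorem 2.3]{Liu} later obtained an equivalent form of \eqref{parity} from an involution on triples of partitions, and used a variant of it for Fine's identity. Combined with the theorem of Bessenrodt and Pak, this gives the case $\alpha=1$ of Theorems \ref{thm-phi} and \ref{thm-psi}. One can also work backwards from Andrews' extension of \eqref{ram}, Theorem \ref{thm-f} and an identity of Gauss, but then these three results must be proved first.

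Our proof rests on the observation that the left sides of \eqref{id-f}, \eqref{id-phi} and \eqref{id-psi}, as functions of $x=\alpha q$, all satisfy
\begin{equation}\label{diff}
H(x)-H(xq^2)=c\,x(-xq;q)_\infty,
\end{equation}
with $c=2$, $1$ and $-1$, respectively. This equation produces the term $cD(\alpha)$, and the remaining terms $1$, $1+S$ and $S$ are the values at $x=0$. We check \eqref{diff} directly from the defining series, so the proofs of the three theorems quote no earlier result. The method of iterating a first order difference equation is classical. It is developed systematically by Fine \cite[Chapter 1]{Fine}; see Su \cite{Su} for a recent application to partial theta identities.

Section 2 solves \eqref{diff} and proves Theorem \ref{thm-f}. Sections 3 and 4 prove Theorems \ref{thm-phi} and \ref{thm-psi}, without using Theorem \ref{thm-f}. In Section 5 we deduce Andrews' identities and indicate how our equations are related to those of Fine.

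\section{A difference equation for Fine's theorem}

We begin by solving \eqref{diff}. This is the only step in which partitions appear.

\begin{lem}\label{lem}
If $H$ is continuous at $0$ and satisfies \eqref{diff} for all complex $x$, then $H(\alpha q)=H(0)+cD(\alpha)$.
\end{lem}

\pf The partitions into distinct parts with smallest part $k$ have generating function $\alpha q^k(-\alpha q^{k+1};q)_\infty$. Taking $x=\alpha q^k$ in \eqref{diff} for $k=1,3,5,\ldots$, we get
\[
cD(\alpha)=\sum_{k=1,3,5,\ldots}\bigl(H(\alpha q^k)-H(\alpha q^{k+2})\bigr)=H(\alpha q)-H(0),
\]
as claimed. \qed

One estimate covers all questions of convergence below. For $|x|\le R$ and $j\ge0$, the products $(-xq^j;q)_\infty$ and $(-xq^j;q^2)_\infty$ have modulus at most $(-R;|q|)_\infty$, while $|(-q;q)_n|\ge(|q|;|q|)_\infty>0$. Because of the factor $q^{n^2}$, the series $F$ and $G$ below therefore define entire functions of $x$, and the terms $u_n$ and $v_n$ tend to $0$. We also record that
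\begin{equation}\label{prod}
(-x;q)_\infty-(-xq;q)_\infty=x(-xq;q)_\infty .
\end{equation}

\noindent{\it Proof of Theorem \ref{thm-f}.} Let
\[
F(x)=(-x;q)_\infty\, f(x;q)=\sum_{n=0}^\infty\frac{q^{n^2-n}x^n}{(-q;q)_n}(-xq^n;q)_\infty,
\]
and let $u_n$ be $1+q^n$ times the $n$th term of this series. Since
\[
1+xq^n+q^n=(1+q^n)(1+xq^n)-xq^{2n},
\]
we have
\begin{align}
F(x)+F(xq)&=\sum_{n=0}^\infty\frac{q^{n^2-n}x^n}{(-q;q)_n}(-xq^{n+1};q)_\infty\,(1+xq^n+q^n)\notag\\
&=\sum_{n=0}^\infty(u_n-u_{n+1})=u_0=2(-x;q)_\infty.\label{eq-F}
\end{align}
Subtract the same equation with $xq$ in place of $x$. By \eqref{prod}, the result is \eqref{diff} with $c=2$. As $F(0)=1$, Lemma \ref{lem} gives \eqref{id-f}. \qed

For instance, the coefficient of $\alpha$ in $F(\alpha q)$ is
\[
\frac{q}{1-q}+\frac{q}{1+q}=2(q+q^3+q^5+\cdots),
\]
which counts twice each partition consisting of one odd part.

\section{The partition identity for $\phi(-q)$}

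Here we split $(-x;q)_\infty$ as $(-x;q^2)_\infty(-xq;q^2)_\infty$ and use the second factor to clear the denominators of $\phi(-x;-q)$.

\medskip

\noindent{\it Proof of Theorem \ref{thm-phi}.} Let
\[
G(x)=(-x;q)_\infty\,\phi(-x;-q)=\sum_{n=0}^\infty(-1)^nq^{n^2}(-x;q^2)_\infty(-xq^{2n+1};q^2)_\infty,
\]
and put $v_n=(-1)^nq^{n^2}(-xq^2;q^2)_\infty(-xq^{2n+1};q^2)_\infty$. Replacing $x$ by $xq^2$ removes the factors $1+x$ and $1+xq^{2n+1}$ from the $n$th term of $G(x)$. Since
\[
(1+x)(1+xq^{2n+1})-1=x(1+xq^{2n+1})+xq^{2n+1},
\]
the $n$th terms of $G(x)$ and $G(xq^2)$ differ by $xv_n-xv_{n+1}$. Hence
\begin{equation}\label{eq-G}
G(x)-G(xq^2)=xv_0=x(-xq;q)_\infty.
\end{equation}
This is \eqref{diff} with $c=1$. As $G(0)=1+S$, Lemma \ref{lem} gives \eqref{id-phi}. \qed

The cancellation can already be seen in the coefficient of $\alpha$ in $G(\alpha q)$, which is
\[
\frac{q}{1-q^2}\sum_{n=0}^\infty(-1)^n\bigl(q^{n^2}+q^{(n+1)^2}\bigr)=q+q^3+q^5+\cdots.
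\]
In the language of \cite{CJL}, clearing the denominators replaces Part I of the involution $\Phi$, and the telescoping sum does the work of Part II.

\section{The partition identity for $\psi(-q)$}

No further sum has to be evaluated, because $\psi$ is a shift of $\phi$ with the first term omitted. Indeed, by the definitions,
\[
\psi(-x;-q)=\sum_{n=1}^\infty\frac{(-1)^nq^{n^2}}{(-x;q^2)_n}=\phi(-x/q;-q)-1.
\]

\noindent{\it Proof of Theorem \ref{thm-psi}.} Let
\[
K(x)=(-x/q;q)_\infty\,\psi(-x;-q)=G(x/q)-(-x/q;q)_\infty .
\]
By \eqref{eq-G} and \eqref{prod}, we have $G(x/q)-G(xq)=(-x/q;q)_\infty-(-x;q)_\infty$. Therefore
\[
K(x)-K(xq^2)=(-xq;q)_\infty-(-x;q)_\infty=-x(-xq;q)_\infty .
\]
This is \eqref{diff} with $c=-1$. As $K(0)=S$, Lemma \ref{lem} gives \eqref{id-psi}. \qed

\section{Andrews' generalizations}

Andrews' extension of \eqref{ram} now follows by the linear combinations used in \cite{CJL}.

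\begin{thm}[Andrews]
If $(-x;q)_\infty\ne0$, then
\begin{align}
\phi(-x;-q)-(1+x/q)\,\psi(-x;-q)&=f(x;q),\label{and-1}\\
\phi(-x;-q)+(1+x/q)\,\psi(-x;-q)&=\frac{(q;q)_\infty}{(-q;q)_\infty(-x;q)_\infty}.\label{and-2}
\end{align}
\end{thm}

\pf Theorems \ref{thm-f}--\ref{thm-psi} with $\alpha=x/q$ give
\[
G(x)-K(x)=F(x),\qquad G(x)+K(x)=1+2S.
\]
Gauss' identity \cite[Corollary 2.10]{Andrews-1976} states that $1+2S=(q;q)_\infty/(-q;q)_\infty$. Divide both equations by $(-x;q)_\infty$. \qed

The case $x=q$ is \eqref{ram}. Gauss' identity is used only to write the right side of \eqref{and-2} as a product.

Finally, the equations \eqref{eq-F} and \eqref{eq-G} are themselves limiting cases of a known one. Fine \cite[Chapter 1]{Fine} relates the series $\sum_{n\ge0}(aq;q)_nt^n/(bq;q)_n$ to the same series with $bq$ in place of $b$. Taken in base $q^2$, with $a=1/(qt)$, $b=-x/q$ and $t\to0$, his relation is equivalent to \eqref{eq-G}. Taken in base $q$, with $a=0$, $b=-x/q$ and $t\to-1$, it gives \eqref{eq-F} through the Rogers--Fine identity. What we add is the observation that, once the denominators are cleared, these equations sort partitions into distinct parts by their smallest part, and that the equation for $\phi$ already contains the one for $\psi$.

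\end{document}
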